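# Kontsevich's formality theorem, with signs and without corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Kontsevich's graph formula is an $L_\infty$ quasi-isomorphism on $\mathbb R^d$, with the signs of Arnal, Manchon and Masmoudi. The proof uses neither the Fulton–MacPherson compactification nor manifolds with corners. We cut off the volume form on the torus of angles near a null set. After this only one collision can occur at a time, and the ordinary Stokes formula applies.

## 1. The theorem

### The two algebras

Let $\mathcal T=C^\infty(\mathbb R^d)\otimes\Lambda[\psi_1,\dots,\psi_d]$ be the space of polyvector fields, where $\psi_j$ stands for $\partial/\partial x^j$. Derivatives in odd variables act from the left. The antisymmetric components of a $k$-vector are normalized as in [K]:
$$\alpha=\sum_{j_1<\dots<j_k}\alpha^{j_1\dots j_k}\psi_{j_1}\cdots\psi_{j_k}.$$
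Let $\mathcal D=\bigoplus_{m\ge0}\mathcal D^m$, where $\mathcal D^m$ is the space of $m$-differential operators, and let $\mu\in\mathcal D^2$ be the product of functions. A $k$-vector has degree $k-2$, and $\mathcal D^m$ has degree $m-2$.

Put $\alpha\bullet\beta=\sum_j\partial_{\psi_j}\alpha\,\partial_{x^j}\beta$. For $A\in\mathcal D^p$ and $B\in\mathcal D^s$ put
$$(A\circ_lB)(f_1,f_2,\dots)=A\big(f_1,\dots,f_l,B(f_{l+1},\dots,f_{l+s}),\dots\big),$$
$$A\circ B=\sum_{l=0}^{p-1}(-1)^{l(s-1)}A\circ_lB,\qquad [A,B]=A\circ B-(-1)^{(p-1)(s-1)}B\circ A .$$
In [AMM, §IV] the two dg Lie algebras are encoded by coderivations $Q$ of $S^+(\mathcal T)$ and $Q'$ of $S^+(\mathcal D)$. Their only nonzero Taylor coefficients are
$$Q_2(\alpha,\beta)=\alpha\bullet\beta+(-1)^{|\alpha||\beta|}\beta\bullet\alpha,\qquad Q_1'A=[A,\mu],\qquad Q_2'(A,B)=(-1)^{(p-1)s}[A,B].$$

Graded symmetric maps $U:\mathcal T^{\otimes n}\to\mathcal D$ of degree zero, $n\ge1$, form an *$L_\infty$-morphism* if the associated coalgebra map intertwines $Q$ and $Q'$. In Taylor coefficients this condition reads
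$$Q_1'U(\alpha_1,\dots,\alpha_n)+\tfrac12\sum_{I,J\ne\emptyset}\varepsilon(I,J)\,Q_2'\big(U(\alpha_I),U(\alpha_J)\big)=\sum_{|I|=2}\varepsilon(I,J)\,U\big(Q_2(\alpha_I),\alpha_J\big).\tag{1}$$
Here $I\sqcup J=\{1,\dots,n\}$, and $\varepsilon(I,J)$ is the Koszul sign of reordering $\alpha_1,\dots,\alpha_n$ as $\alpha_I,\alpha_J$.

### Configurations

A *half-plane vertex set* $V$ consists of $n$ aerial vertices and $m$ ordered ground vertices, with $2n+m\ge2$. Let $\operatorname{Conf}(V)$ be the space of injective maps $z:V\to\mathbb C$ that send the aerial vertices to the open upper half-plane and the ground vertices to real points $q_1<\dots<q_m$. Orient it by the area forms of the aerial points followed by $dq_1\wedge\dots\wedge dq_m$.

Each $z$ can be written uniquely as $c+ru$, with *centre* $c\in\mathbb R$, *radius* $r>0$, and *normalization* $u$ in the sphere
$$\mathbb S_V=\Big\{u\in\mathbb C^n\times\mathbb R^m:\ \sum\operatorname{Re}u_a=0,\ \sum|u_a|^2=1\Big\}.$$
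The normalized configurations form an open subset $C(V)\subset\mathbb S_V$ of dimension $2n+m-2$. Its orientation $o_V$ is defined by
$$\operatorname{or}\operatorname{Conf}(V)=dc\wedge dr\wedge o_V.\tag{2}$$
The group of maps $z\mapsto c+rz$ is connected, so any other slice of its action gives the same orientation of the quotient. The slice $z_a=i$ shows that this is the orientation of [AMM, §I.1].

A *planar vertex set* consists of $n\ge2$ aerial vertices, which may lie anywhere in $\mathbb C$. We use the same definitions with $c\in\mathbb C$ and $\sum u_a=0$, reading $dc$ in (2) as the area form. Then $\dim C(V)=2n-3$.

An *edge* is an ordered pair $ab$ of distinct vertices with $a$ aerial. Its angle is
$$\varphi_{ab}=\arg\frac{z_b-z_a}{z_b-\bar z_a}\quad\text{(half-plane)},\qquad\qquad\varphi_{ab}=\arg(z_b-z_a)\quad\text{(planar)}.$$

### Kontsevich's formula

Give each vertex $a$ its own variables $x_a\in\mathbb R^d$, and each aerial vertex its own odd variables $\psi_a$. The operators
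$$D_{ab}=\sum_j\partial_{\psi_{a,j}}\partial_{x_b^j}$$
anticommute. With $N=\dim C(V)$, put
$$W_V=\sum_{\{e_1,\dots,e_N\}}\Big(\frac1{(2\pi)^N}\int_{C(V)}d\varphi_{e_1}\wedge\dots\wedge d\varphi_{e_N}\Big)\,D_{e_N}\cdots D_{e_1}.$$
The sum is over sets of $N$ edges, and each term is independent of their order. Let $\Delta_V$ set every $x_a$ equal to $x$, and every $\psi_a$ equal to $0$ (half-plane case) or to $\psi$ (planar case). For a half-plane set $V$ define
$$U(\alpha_1,\dots,\alpha_n)(f_1,\dots,f_m)=\Delta_VW_V(\alpha_1\cdots\alpha_nf_1\cdots f_m),\tag{3}$$
where each factor is written in the variables of its own vertex.

This is the map of [AMM, §VI]. Indeed, when the edges are listed by source, $\Delta_VD_{e_N}\cdots D_{e_1}$ is their operator $\mathcal B_\Gamma$. The factorials in their weights cancel their sum over the orderings of the edges leaving each vertex.

> **Theorem** ([K]; with these signs, [AMM, Théorème VI.1]). The integrals above converge absolutely, $U$ is an $L_\infty$-morphism, and its first Taylor coefficient $(\mathcal T,0)\to(\mathcal D,Q_1')$ is a quasi-isomorphism.

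## 2. Earlier proofs and what is new

Kontsevich [K] compactifies $C(V)$ to a manifold with corners, following [FM, AS]. This requires strata and charts indexed by trees of nested collisions, compatibility of these charts, and an extension of the angle forms to all strata. He then applies Stokes' formula, together with a vanishing lemma proved by resolution of singularities. Khovanskii [Kh] gave an elementary proof of that lemma; see also [BG, WW] for Feynman-parameter approaches. Arnal, Manchon and Masmoudi [AMM] supplied the signs. They orient the faces case by case, with six subcases for collisions on the real line, and then compare coefficients graph by graph.

Later work streamlined the bookkeeping. Merkulov [Me] and Alm [Al] give operadic formulations, and Willwacher gave a shorter treatment of the signs (see the remark on signs in [Wi]). All proofs of the Theorem that I know rest on the compactification. Tamarkin's method [T] proves that some formality morphism exists, but does not treat formula (3).

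**The new contribution is the removal of the compactification.** We use one explicit collar for each single collision, and never describe how the collars overlap. An algebraic dependence argument (Lemma 1) shows that multiple collisions occur only over a null set of angles. The same argument proves convergence of the weights. We cut off near that null set in the *target* torus, where a cutoff keeps the form closed (Proposition 4).

Two smaller simplifications come with this. The collar formula gives all orientation signs at once, and the identity $e^{X+Y}=e^Xe^Y$ replaces the comparison of graph coefficients.

The use of Stokes' formula and the two kinds of collision are Kontsevich's. The operators $D_{ab}$ are standard [Me, Al]. The proof of Lemma 2 follows Khovanskii's idea, specialized to linear functions. Polyak [P] studied the weights through maps to tori, working on compactifications, and ignoring strata with small image is familiar from pseudocycles [MS]. Section 6 is the classical Hochschild–Kostant–Rosenberg argument.

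Besides Stokes' formula for compactly supported forms, we use the following textbook facts.

* Any $N+1$ rational functions of $N$ variables are algebraically dependent.
* For a smooth map $\Phi$ of $N$-manifolds and an $N$-form $\omega$, the area formula $\int|\Phi^*\omega|=\int\#\Phi^{-1}(\theta)\,|\omega|$ holds.
* A proper smooth map $\Phi$ from an oriented $N$-manifold to $\mathbb R^N$ that is not onto has degree zero. That is, $\int\Phi^*\omega=0$ for every compactly supported $N$-form $\omega$.
* For $\mathcal O=\mathbb R[x^1,\dots,x^d]$, the bar complex computes $\operatorname{Tor}_m^{\mathcal O}(\mathbb R,\mathbb R)$, which has dimension $\binom dm$ by the Koszul resolution.

## 3. Two lemmas on angle maps

Let $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ and $\nu=d\theta_1\wedge\dots\wedge d\theta_N$. Since $e^{2i\arg w}=w/\bar w$, each $e^{2i\varphi_{ab}}$ is a rational function of the real coordinates.

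**Lemma 1.** *Let $F$ be a space $C(V)$ or a product of two such spaces, and let $N=\dim F$. Let $\Phi=(\varphi_1,\dots,\varphi_N):F\to\mathbb T^N$ be smooth, with each $w_j=e^{2i\varphi_j}$ rational. Then there are a closed null set $Z\subset\mathbb T^N$ and a constant $M$ such that:*

1. *$\Phi^{-1}(K)$ is compact for every compact $K\subset\mathbb T^N\setminus Z$;*
2. *$\int_F|\Phi^*(h\nu)|\le M\int|h|\,\nu$ for every continuous $h$.*

*In particular, all the weights converge absolutely.*

*Proof.* Let $P$ be the product of all the $|u_a-u_b|^2$, $a\neq b$, within each factor, and of the $\operatorname{Im}u_a$ for aerial $a$ in half-plane factors. Then $P>0$ on $F$, and the subsets of $F$ on which $P\ge\text{const}>0$ are compact.

Let $y$ be $1/P$ or one of the real coordinates. By stereographic projection, a dense subset of $F$ is rationally parametrized by $N$ variables. Hence on $F$ there is a polynomial relation
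$$p_k(w)y^k+\dots+p_0(w)=0,\qquad p_k\ne0 .$$
Let $Z$ be the set of $\theta$ for which one of these finitely many leading coefficients vanishes at $w=(e^{2i\theta_j})_j$. It is the zero set of a nonzero trigonometric polynomial, so it is closed and null.

Over a compact set missing $Z$, the relation bounds $1/P$. This gives (1). Over a point outside $Z$, each coordinate takes boundedly many values, so the fibres have at most $M$ points for some $M$. The area formula gives (2). ∎

**Lemma 2.** *Let $S$ be planar. Then $W_S=D_{ab}+D_{ba}$ if $S=\{a,b\}$, and $W_S=0$ if $|S|\ge3$.*

*Proof.* If $S=\{a,b\}$, then by (2) the space $C(S)$ is a circle oriented by $d\varphi_{ab}=d\varphi_{ba}$.

Let $|S|=k+2$ with $k\ge1$, and take $2k+1$ edges. Their differences $z_b-z_a$ are linear forms $\ell_0,\dots,\ell_{2k}$ on $\mathbb C^S/\mathbb C$. Up to translation and dilation, a configuration is uniquely $e^{i\theta}y$ with $y$ in the affine space $E=\{\ell_0=1\}\cong\mathbb C^k$. Integrating over $\theta$ turns the integral of the angle forms into $2\pi\int_Y\beta$, where
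$$\beta=d\arg\ell_1\wedge\dots\wedge d\arg\ell_{2k},\qquad Y=\{y\in E:\ell_1\cdots\ell_{2k}\ne0\}.$$

On a tangent vector $\xi$ we have $d\arg\ell_j(\xi)=d\log|\ell_j|(-i\xi)$, and multiplication by $-i$ has real determinant $1$. So $\beta$ is the pullback of the standard volume form under
$$L=(\log|\ell_1|,\dots,\log|\ell_{2k}|):Y\to\mathbb R^{2k}.$$

We may assume $\beta\not\equiv0$. Then the affine map $(\ell_1,\dots,\ell_{2k}):E\to\mathbb C^{2k}$ is injective, so $L$ is proper. Since $2k>k$, some $\ell_j$ is an affine function of the others. It is bounded when the others have modulus $1$, so $L$ is not onto. Hence $\int_Y(h\circ L)\beta=0$ for all $h\in C_c^\infty(\mathbb R^{2k})$. Let $h$ increase to $1$. As $\beta$ is absolutely integrable by Lemma 1, we get $\int_Y\beta=0$. ∎

## 4. Stokes' formula without corners

Fix a half-plane set $V$ with $\dim C(V)=N+1\ge1$. A *cluster* $S$ is of one of two kinds.

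* An *interior cluster* is a set of at least two aerial vertices, regarded as a planar set. The quotient $V/S$ replaces it by one aerial vertex $*$. Put $\sigma_S=1$.
* A *ground cluster* $(I,l,s)$ consists of a set $I$ of aerial vertices and the ground vertices $l+1,\dots,l+s$. We require $s\ge0$, $0\le l\le m-s$, $2|I|+s\ge2$ and $S\ne V$. The number $l$ is part of the data even when $s=0$. We regard $S$ as a half-plane set. The quotient $V/S$ replaces it by a ground vertex $*$ in position $l+1$. Put $\sigma_S=(-1)^{(l+1)(s+1)}$.

Give the $N$-manifold $F_S=C(S)\times C(V/S)$ the product orientation. For $v\in\operatorname{Conf}(V/S)$ define $\delta(v)>0$ by
$$\frac1{\delta(v)}=\sum_{a\notin S}\frac1{|v_a-v_*|}+\frac1{\operatorname{Im}v_*},$$
omitting the last term for a ground cluster. For $0\le t<1$ and $u\in C(S)$ put
$$z_a=v_*+t\,\delta(v)\,u_a\quad(a\in S),\qquad\qquad z_a=v_a\quad(a\notin S).\tag{4}$$
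The points $z_a$ never all coincide on the real line. So $z$ can be normalized, which gives a smooth map
$$g_S:[0,1)\times F_S\to\mathbb S_V .$$
We call $g_S((0,\tau)\times F_S)$ the *collar of width $\tau$*.

**Lemma 3.**

**(a)** *The map $g_S$ embeds $(0,1)\times F_S$ as an open subset of $C(V)$, with orientation $\sigma_S\,dt\wedge o_S\wedge o_{V/S}$.*

**(b)** *The sets $g_S(\{0\}\times F_S)$ are disjoint from $C(V)$ and from one another. For each $\tau\in(0,1)$, the complement in $C(V)$ of the collars of width $\tau$ is compact.*

**(c)** *Each $\varphi_{ab}\circ g_S$ extends smoothly to $t=0$, and differs from its value $\varphi^S_{ab}$ there by at most $\pi t$. Up to an additive constant,*
$$\varphi^S_{ab}(u,v)=\begin{cases}\varphi_{ab}(u)&\text{if }a,b\in S,\\ 0&\text{if $S$ is a ground cluster, }a\in S,\ b\notin S,\\ \varphi_{a'b'}(v)&\text{otherwise,}\end{cases}$$
*where $a'$ and $b'$ are the images of $a$ and $b$ in $V/S$.*

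*Proof.* (a) Let $0<t<1$, and let $v$ range over $\operatorname{Conf}(V/S)$. The vertices of $S$ lie at distance less than $\delta(v)$ from $v_*$, so $z\in\operatorname{Conf}(V)$. Conversely, $v_*$, $\rho=t\delta(v)$ and $u$ are the centre, radius and normalization of $z|_S$. So (4) is an open embedding. It commutes with real translations and dilations, and therefore descends to $C(V)$.

By (2) for $S$, the differentials of the vertices of $S$ contribute $dv_*\wedge d\rho\wedge o_S$ to the orientation. Move the block $d\rho\wedge o_S$ to the front. For an interior cluster this block has even degree. For a ground cluster its degree is $s+1$ modulo $2$, and the odd factors it passes are $dq_1,\dots,dq_l,dv_*$. Thus
$$\operatorname{or}\operatorname{Conf}(V)=\sigma_S\,d\rho\wedge o_S\wedge\operatorname{or}\operatorname{Conf}(V/S).$$
Replace $d\rho$ by $dt$, which is allowed since $\delta>0$. Then use (2) to cancel the $2$-form $dc\wedge dr$ on both sides.

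(b) Call a point $c\in\mathbb C$ *bad* for $z\in\mathbb S_V$ if two vertices lie at $c$, or if $c$ is real and an aerial vertex lies there. If $z$ is in the closure of $C(V)$, a bad point determines a cluster. Its vertices are those lying at $c$. It is a ground cluster exactly when $c$ is real, and then $l$ counts the ground vertices to the left of $c$. In that case $S\neq V$, because $z$ is normalized.

An element of $g_S(\{0\}\times F_S)$ has exactly one bad point, and this point determines $S$. This proves the first claim.

Now suppose that $z^k\in C(V)$ converges to $z\in\mathbb S_V\setminus C(V)$. Then $z$ has a bad point $c$; let $S$ be its cluster. The centre of $z^k|_S$ tends to $c$ and its radius tends to $0$, while the other vertices stay away from $c$. So for large $k$ the configuration $z^k$ has the form (4), with $\delta$ bounded below and $t\to0$. Hence the complement of the collars is closed in the compact space $\mathbb S_V$.

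(c) We have $\varphi_{ab}=\arg(z_b-z_a)-\arg(z_b-\bar z_a)$. If $a,b\in S$, the first vector is $\rho(u_b-u_a)$. If moreover $S$ is a ground cluster, the second is $\rho(u_b-\bar u_a)$. The arguments of these vectors do not depend on $t$.

In every other case, the vector equals its nonzero value at $t=0$ times $1+t\zeta$, where $\zeta$ is smooth on $F_S$ and $|\zeta|\le1$. This follows from $|u_a|\le1$, the definition of $\delta$, and the inequality $|w-\bar w'|\ge|w-w'|$ in the closed upper half-plane. Since $|\arg(1+t\zeta)|\le\pi t/2$, we get the extension and the estimate. Setting $t=0$ gives the listed values. ∎

**Proposition 4.** *For any $N$ edges $e_1,\dots,e_N$ of $V$,*
$$\sum_S\sigma_S\int_{F_S}d\varphi^S_{e_1}\wedge\dots\wedge d\varphi^S_{e_N}=0 .$$

*Proof.* Let $\Phi:C(V)\to\mathbb T^N$ and $\Phi_S:F_S\to\mathbb T^N$ have components $\varphi_{e_j}$ and $\varphi^S_{e_j}$. By (c), Lemma 1 applies to each $\Phi_S$. Let $Z$ be the union of the resulting null sets. It suffices to prove
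$$\sum_S\sigma_S\int_{F_S}\Phi_S^*(h\nu)=0\qquad\text{for all }h\in C_c^\infty(\mathbb T^N\setminus Z),\tag{5}$$
because such $h$ approximate $1$ in $L^1$, and Lemma 1(2) lets us pass to the limit.

The form $\eta=\Phi^*(h\nu)$ is closed, since $h\nu$ has top degree. Choose a compact neighbourhood $K$ of $\operatorname{supp}h$ that misses $Z$. The sets $K_S=\Phi_S^{-1}(K)$ are compact by Lemma 1(1). For small $\tau>0$ the following hold:

* $g_S^*\eta$ vanishes on $[0,\tau]\times(F_S\setminus K_S)$, by the uniform estimate in (c);
* the compact sets $E_S=g_S([0,\tau]\times K_S)$ are pairwise disjoint, by the first claim of (b).

Take a smooth function $\chi(t)$ equal to $1$ for $t\le\tau/3$ and to $0$ for $t\ge2\tau/3$. Let $\eta_S$ be $\chi(t)\eta$ on the collar of $S$ of width $1$, and $0$ elsewhere. It is smooth on $C(V)$, because it vanishes outside $E_S\cap C(V)$, a closed subset of $C(V)$ contained in that collar.

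By the two properties above, $\eta-\sum_S\eta_S$ vanishes on every collar of width $\tau/3$. By (b), it therefore has compact support. Also, $\chi\,g_S^*\eta$ is smooth and compactly supported on $[0,1)\times F_S$. Stokes' formula and (a) now give
$$0=\int_{C(V)}d\Big(\eta-\sum_S\eta_S\Big)=-\sum_S\sigma_S\int_{[0,1)\times F_S}d(\chi\,g_S^*\eta)=\sum_S\sigma_S\int_{F_S}\Phi_S^*(h\nu).$$
This is (5). ∎

## 5. The formality equation

Let $\alpha_a$ be a $k_a$-vector. Relabelling the aerial vertices preserves $o_V$, so $U$ is graded symmetric. The operator $W_V$ removes exactly $2n+m-2$ odd variables, so $U(\alpha_I)$ has arity
$$m_I=2+\sum_{a\in I}(k_a-2).$$
Thus $U$ has degree zero. For $n=0$, formula (3) gives $U(\alpha_\emptyset)=\mu$.

We first rewrite (1). The definitions give
$$Q_1'A=Q_2'(A,\mu)=Q_2'(\mu,A),\qquad Q_2'(A,B)=(-1)^pB\circ A+(-1)^{ps+s}A\circ B .$$
Also $\varepsilon(J,I)=(-1)^{m_Im_J}\varepsilon(I,J)$. So the left side of (1) is $\sum\varepsilon(I,J)(-1)^{m_I}U(\alpha_J)\circ U(\alpha_I)$, where $I$ or $J$ may now be empty. Expanding $\circ$, we see that (1) is equivalent to
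$$\sum_{I,J}\ \sum_{l=0}^{m_J-1}(-1)^{(l+1)(m_I+1)}\varepsilon(I,J)\,U(\alpha_J)\circ_lU(\alpha_I)+\sum_{|I|=2}\varepsilon(I,J)\,U\big(Q_2(\alpha_I),\alpha_J\big)=0.\tag{6}$$
All terms have arity $m=\sum k_a-2n+3$. If $m<0$ there is nothing to prove. Otherwise let $V$ have $n$ aerial and $m$ ground vertices, so that $\dim C(V)=1+\sum k_a\ge1$.

Multiply operator-valued forms by the rule
$$(\omega\otimes D)(\omega'\otimes D')=\omega\wedge\omega'\otimes D'D .$$
The elements $d\varphi_e\otimes D_e$ then commute and have square zero. So for every vertex set $X$,
$$W_X=\int_{C(X)}e^{\Omega_X},\qquad\text{where}\quad\Omega_X=\frac1{2\pi}\sum_ed\varphi_e\otimes D_e$$
and only the part of top degree is integrated. Lemma 3(c) says that
$$\frac1{2\pi}\sum_ed\varphi^S_e\otimes D_e=\Omega_S+\widetilde\Omega_{V/S}.$$
The tilde means that $\partial_{x_*}$ is replaced by $\sum_{a\in S}\partial_{x_a}$ and, for an interior cluster, $\partial_{\psi_*}$ by $\sum_{a\in S}\partial_{\psi_a}$. Exponentiating and applying Proposition 4 and Fubini's theorem, we obtain
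$$0=\sum_S\sigma_S\int_{F_S}e^{\Omega_S}e^{\widetilde\Omega_{V/S}}=\sum_S\sigma_S\,\widetilde W_{V/S}W_S .$$

Regard the output variables of $\Delta_S$ as those of the vertex $*$. Then $\Delta_V=\Delta_{V/S}\Delta_S$, and the chain rule gives $\Delta_S\widetilde W_{V/S}=W_{V/S}\Delta_S$. Hence
$$\sum_S\sigma_S\,(\Delta_{V/S}W_{V/S})(\Delta_SW_S)=0.\tag{7}$$

Apply (7) to $\alpha_1\cdots\alpha_nf_1\cdots f_m$. In the term of $S$, let $I$ be the set of aerial vertices of $S$, and write $\alpha_1\cdots\alpha_n=\varepsilon(I,J)\alpha_I\alpha_J$. The odd derivatives in $W_S$ now act on the leftmost factor, so no further sign appears.

* A ground cluster $(I,l,s)$ contributes only if $s=m_I$. By (3), it then gives $\sigma_S\,\varepsilon(I,J)\,U(\alpha_J)\circ_lU(\alpha_I)$. Every pair $(I,l)$ with $m_I\ge0$ and $0\le l<m_J$ arises exactly once. Indeed $m-m_I=m_J-1$ and $2|I|+m_I\ge2$, and $S\ne V$ because $m_\emptyset=2$. These terms form the first sum in (6).
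* By Lemma 2, an interior cluster contributes only if $I=\{a,b\}$. In that case
$$\Delta_S(D_{ab}+D_{ba})(\alpha_a\alpha_b)=\alpha_a\bullet\alpha_b+(-1)^{k_ak_b}\alpha_b\bullet\alpha_a=Q_2(\alpha_a,\alpha_b).$$
These terms form the second sum in (6).

So (7) gives (6), and $U$ is an $L_\infty$-morphism.

## 6. The first coefficient

For $n=1$, place the aerial point at $i$. The map $q\mapsto\arg\frac{q-i}{q+i}$ is an increasing diffeomorphism $\mathbb R\to(0,2\pi)$. So the only weight is the volume $1/k!$ of a simplex, and
$$U(\alpha)(f_1,\dots,f_k)=\frac1{k!}\sum_{j_1,\dots,j_k}\alpha^{j_1\dots j_k}\,\partial_{j_1}f_1\cdots\partial_{j_k}f_k .$$

The map $-Q_1'$ is the Hochschild differential. Both it and $\alpha\mapsto U(\alpha)$ are obtained from their constant-coefficient versions by tensoring with $C^\infty(\mathbb R^d)$. It therefore suffices to treat constant coefficients.

Applying an operator to polynomials and evaluating at $0$ identifies the constant-coefficient complex with the graded dual of the bar complex $\mathcal O^{\otimes\bullet}$ computing $\operatorname{Tor}^{\mathcal O}(\mathbb R,\mathbb R)$. Its cohomology in arity $k$ thus has dimension $\binom dk$.

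The constant $k$-vectors also form a space of dimension $\binom dk$, and $U$ maps them injectively to antisymmetric cocycles. Antisymmetrization kills every coboundary: the inner terms of the differential are symmetric in two adjacent arguments, and the two outer terms cancel. So the induced map to cohomology is injective, and by dimension it is bijective. This completes the proof of the Theorem. ∎

## References

[Al] J. Alm, *Two-colored noncommutative Gerstenhaber formality and infinity Duflo isomorphism*, arXiv:1104.2194.

[AMM] D. Arnal, D. Manchon, M. Masmoudi, *Choix des signes pour la formalité de M. Kontsevich*, Pacific J. Math. 203 (2002), 23–66; arXiv:math/0003003.

[AS] S. Axelrod, I. M. Singer, *Chern–Simons perturbation theory II*, J. Differential Geom. 39 (1994), 173–213.

[BG] P.-H. Balduf, D. Gaiotto, *Combinatorial proof of a non-renormalization theorem*, arXiv:2408.03192.

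[FM] W. Fulton, R. MacPherson, *A compactification of configuration spaces*, Ann. of Math. 139 (1994), 183–225.

[K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216; arXiv:q-alg/9709040.

[Kh] A. G. Khovanskii, *On a lemma of Kontsevich*, Funct. Anal. Appl. 31 (1997), 296–298.

[Me] S. A. Merkulov, *Operads, configuration spaces and quantization*, arXiv:1005.3381.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, AMS, 2004.

[P] M. Polyak, *Quantization of linear Poisson structures and degrees of maps*, arXiv:math/0210107.

[T] D. Tamarkin, *Another proof of M. Kontsevich formality theorem*, arXiv:math/9803025.

[Wi] T. Willwacher, *Characteristic classes in deformation quantization*, arXiv:1208.4249.

[WW] M. Wang, B. R. Williams, *On the renormalization and quantization of topological-holomorphic field theories*, arXiv:2407.08667.
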